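\documentclass[12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem*{Theo}{Theorem}
\newtheorem*{Prop}{Proposition}
\newtheorem{Le}{Lemma}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Long paths in optimal partitions of the divisor graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(N)$ be the length of the longest path of the divisor graph on $\{1,\dots,N\}$, and $L(N)$ that of the longest path occurring in a partition of this graph into as few paths as possible. Melotti and Saias proved that $L(N)\geq N^{1-o(1)}$ and asked whether $L(N)=f(N)$. We show that, for large $N$, both $L(N)$ and $f(N)-L(N)$ have order $N/\log N$.
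\end{abstract}

\section{Introduction}

In the \emph{divisor graph}, two distinct positive integers are adjacent when one divides the other. We write $G_x$ for its restriction to the integers $\leq x$. Paths are always simple, and the \emph{length} of a path is its number of vertices. Let $f(x)$ be the largest length of a path in $G_x$. Sharpening work of Tenenbaum \cite{Ten95}, Saias \cite[Theorem~2]{Sai98} proved that
\begin{equation}\label{eq:f}
f(x)\asymp \frac{x}{\log x}\qquad(x\geq2).
\end{equation}
Explicit lower bounds can be found in \cite{Sai5,Wei}.

Let $F(N)$ be the least number of paths into which the vertices of $G_N$ can be partitioned, and call a partition into $F(N)$ paths \emph{optimal}. This function was studied in \cite{ES,Maz,Cha,McN}. The ratio $F(N)/N$ has a limit, which lies between $0.19$ and $0.22$ by a computation of McNew \cite{McN}.

Melotti and Saias \cite{MS} introduced the largest length $L(N)$ of a path that belongs to an optimal partition of $G_N$. They proved that, for some constant $A$ and all $N\geq3$,
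\begin{equation}\label{eq:MS}
L(N)\geq \frac{N}{(\log N)^A\exp\left[(\log\log N)^2/\log 2\right]}.
\end{equation}
They also observed that the trivial inequality $L(N)\leq f(N)$ is an equality for $N\leq33$, and asked whether this is always so. We know of no later progress on either point. We determine the order of magnitude of $L(N)$ and answer the question in the negative.

\begin{Theo}
There are constants $c>0$ and $N_0$ such that for all $N\geq N_0$,
\begin{equation}\label{eq:main}
c\,\frac{N}{\log N}\leq L(N)\leq f(N)-c\,\frac{N}{\log N}.
\end{equation}
More generally, every path of a partition of $G_N$ into $F(N)+s$ paths has length at most $f(N)+s-cN/\log N$.
\end{Theo}

By \eqref{eq:f}, both inequalities in \eqref{eq:main} are best possible up to the value of $c$, and
\[
0<\liminf_{N\to\infty}\frac{L(N)}{f(N)}\leq\limsup_{N\to\infty}\frac{L(N)}{f(N)}<1 .
\]
The last assertion of the Theorem is sharp in the same sense. It shows that a partition containing a longest path has at least $F(N)+cN/\log N$ paths, and extracting a longest path from an optimal partition leaves at most $F(N)+f(N)+1$ paths in all. We have not computed $c$ or $N_0$, and we do not prove that $L(N)/f(N)$ converges.

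The gap between $L$ and $f$ comes from two small graphs. The only Hamiltonian paths of $G_6$ are
\begin{equation}\label{eq:six}
5-1-4-2-6-3\quad\text{and}\quad 5-1-3-6-2-4,
\end{equation}
and neither ends at $6$. On the other hand, every integer $a\leq10$ divides an endpoint in one of the following two optimal partitions of $G_{10}$:
\begin{equation}\label{eq:ten}
\begin{split}
&\{\,6-3-9-1-7,\quad 5-10-2-4-8\,\},\\
&\{\,9-3-6-2-4-8,\quad 10-5-1-7\,\}.
\end{split}
\end{equation}
An optimal partition therefore gains by attaching a typical integer $6u$ to a copy of $G_{10}$, and gains nothing by attaching it to a copy of $G_6$. A very long path, however, needs edges of the second kind.

To state this precisely, let $\sigma$ be the completely additive function with $\sigma(p)=1/j$ for the primes $p\in(j^3,(j+1)^3]$, and let $\eta>0$ be a small absolute constant, fixed in Section~\ref{sec:not}. An edge is \emph{$x$-forbidden} if it has the form $\{6u,6up\}$, where
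\[
p>\sqrt x\ \text{ is prime},\qquad 6\leq \frac{x}{up}<7,\qquad \sigma(u)\leq\frac\eta3 .
\]

\begin{Prop}
There is a constant $c_1>0$ such that, for $x$ large enough, any family of at most $x^{1/200}$ disjoint paths of $G_x$ using no $x$-forbidden edge covers at most
\[
f\left(x+\frac{x}{\log^{10}x}\right)-c_1\frac{x}{\log^2x}
\]
integers.
\end{Prop}

We apply the Proposition with $x$ bounded, in $\gg N/\log N$ disjoint parts of $G_N$ at once. This gives the upper bound in \eqref{eq:main}.

The proof of \eqref{eq:MS} iterates a Buchstab inequality, with a loss at each step. We keep from \cite{MS} the idea of using small integers to join short paths without losing optimality, but we do it simultaneously for a large set of integers. That set is found by an argument of the type known as crown reduction \cite{CFJ}. The special behaviour of the multiples of $6$ in path partitions was noticed numerically in \cite[Section~8]{McN}. Lemma~\ref{le:tree} adapts the path constructions of \cite{Ten95,Sai5}, and Lemma~\ref{le:tight} refines the method behind the upper bound in \eqref{eq:f}, which rests on an idea of Schinzel and Szekeres \cite{SS}. The arrangement of blocks and connecting integers in the proof of the Proposition goes back to Erd\H{o}s, Freud and Hegyv\'ari \cite{EFH}.

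\section{Notations}\label{sec:not}

The letters $p,q,\ell$ denote primes. We write $P^-(n)$ and $P^+(n)$ for the least and the largest prime factor of $n$, with $P^-(1)=\infty$ and $P^+(1)=1$. An integer $n$ is \emph{$z$-smooth} if $P^+(n)\leq z$, and \emph{$z$-rough} if $P^-(n)>z$. We factor $n=a_z(n)m_z(n)$, with $a_z(n)$ $z$-smooth and $m_z(n)$ $z$-rough.

A \emph{forest} $\F$ is a family of disjoint paths. It has $|\F|$ vertices and $k(\F)$ paths, and deleting a vertex increases $k(\F)$ by at most $1$. Multiplying all its vertices by $m$ gives a forest $m\F$. For an edge $\{h,n\}$ of $G_x$ we will often use that
\begin{align}
&\text{if $m_z(h)\neq m_z(n)$, then $\min(h,n)<x/z$;}\label{eq:R1}\\
&\text{if $b\mid n$ and $b\nmid h$, then $h\mid n$ and $h\leq x/P^-(b)$.}\label{eq:R2}
\end{align}

The Schinzel--Szekeres function is defined by $S(1)=1$ and
\[
S(n)=\max\{bP^-(b): b\mid n,\ b>1\}\qquad(n\geq2).
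\]
The set $\A(x)=\{n:S(n)\leq x\}$ is closed under taking divisors. We quote three results. First, for $n\geq2$, $S(n)/n$ is the largest ratio of two consecutive divisors of $n$ \cite[Lemma~2.2]{Ten86}. Second, $|\A(x)|\asymp x/\log x$ for $x\geq2$ \cite{Sai98}. Third, for $x\geq1$ and $y\geq z\geq3/2$, the number of $z$-rough $n\in(1,x]$ with $S(n)\leq ny$ is $O(x\log y/(\log xy\,\log z))$; see \cite[Lemma~5]{Sai98}, restated in this form in \cite{Wei}.

Summing the last bound over dyadic intervals gives, for $x\geq2$ and $Y\geq z\geq1$,
\begin{equation}\label{eq:D}
\#\{n\in\A(x):1<n\leq x/Y,\ P^-(n)>z\}\ll\frac{x\log 2Y}{Y\log x\,\log 2z}.
\end{equation}
When $z=1$ the bound also holds with $n=1$ included. Another dyadic summation gives
\begin{equation}\label{eq:H}
\sum_{n\in\A(x),\ n\geq x/Y}\frac1n\ll\frac{\log^2 2Y}{\log x}.
\end{equation}

By Ingham's theorem \cite{Ing}, the interval $(x,x+x^{2/3}]$ contains $\gg x^{2/3}/\log x$ primes when $x$ is large. Call the set of primes in $(j^3,(j+1)^3]$ the $j$-th \emph{cell}. We fix $\eta\leq10^{-3}$ so small that the $j$-th cell has at least $j$ elements for all $j\geq1/(3\eta)$, and that $[X/10.6,X/10.4]$ contains a prime for all $X\geq\eta^{-3}$. Note that $p^{-1/3}<\sigma(p)\ll p^{-1/3}$. Finally, we put $J=500$.

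\section{Lemmas}

\subsubsection*{Optimal partitions}

\begin{Le}\label{le:crown}
Let $N\geq1$.
\begin{enumerate}[label=(\roman*)]
\item If $\C$ is a path whose vertices all satisfy $v\leq\eta^3N/6$ and $\sigma(v)\leq\eta$, then $L(N)\geq|\C|$.
\item In a partition of $G_N$ into $F(N)+s$ paths, there are at most $s$ integers $w$ with $\sigma(w)\leq\eta$ and $6\leq N/w<7$ such that $6w$ has, in its path, a neighbour not divisible by $w$.
\end{enumerate}
\end{Le}

\begin{proof}
Call two integers \emph{similar} if they have the same number of prime factors, with multiplicity, in each cell. If $w$ and $w'$ are similar, then $\sigma(w)=\sigma(w')$ and $w'/w\leq e^{3\sigma(w)}$. Let $\W$ be the set of $w$ such that $\sigma(w)\leq3\eta$ and $10\leq N/w'<11$ for every $w'$ similar to $w$. Let $\V$ be the set of proper divisors of elements of $\W$, and put
\[
\HH=\{av:1\leq a\leq10,\ v\in\V\}.
\]
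The prime factors of the elements of $\W$ exceed $(3\eta)^{-3}$, so the elements of $\V$ are $10$-rough and less than $N/100$.

We first note that
\begin{equation}\label{eq:V}
v\leq\eta^3N/6\ \text{ and }\ \sigma(v)\leq\eta\quad\text{imply}\quad v\in\V.
\end{equation}
Indeed, choose $q$ with $10.4\leq N/(vq)\leq10.6$. Then $q>\eta^{-3}/2$, so $\sigma(q)\leq2\eta$. As $e^{9\eta}<1.01$, we have $vq\in\W$.

Next we assign to each $v\in\V$ a set of $22$ multiples in $\W$, these sets being disjoint. Fix a multiple $vq_1\cdots q_r\in\W$ of $v$, with $r\geq1$. Replace each $q_i$, independently, by a uniformly random prime of the same cell. This defines a probability measure $\mu_v$ on the multiples of $v$ in $\W$. A given prime $q$ is drawn from its cell with probability at most $\sigma(q)$. Hence for every $w\in\W$,
\[
\sum_{v\in\V}\mu_v(w)\leq\sum_{r\geq1}\Big(\sum_{q\mid w}\sigma(q)\Big)^r\leq\frac{3\eta}{1-3\eta}<\frac1{22}.
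\]
So any subset $\V'$ of $\V$ has at least $22|\V'|$ multiples in $\W$, and Hall's marriage theorem provides the assignment.

For $w\in\W$, the \emph{block} $\{w,2w,\dots,10w\}$ is a copy of $G_{10}$. It is disjoint from $\HH$ and all its other neighbours in $G_N$ lie in $\HH$, so it is a component of $G_N-\HH$. Of the $22$ blocks assigned to $v$, give two to each of the integers $av$, $a\leq10$, and keep two as spares.

Let $F'$ be the least number of paths in a partition of $G_N-\HH$, and take such a partition. Deleting $1$ and $2$ from $G_{10}$ leaves four components, so the partitions \eqref{eq:ten} are optimal and either may be used in any block. We can thus arrange that each of the two blocks of $av$ contains an endpoint divisible by $av$. Joining each element of $\HH$ to its two endpoints gives a partition of $G_N$ into $F'-|\HH|$ paths. Conversely, deleting $\HH$ from an optimal partition shows that $F'\leq F(N)+|\HH|$. Therefore
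\begin{equation}\label{eq:crown}
F(N)=F'-|\HH|.
\end{equation}

(i) Write $\C=v_1-\dots-v_r$, where we may assume $r\geq2$. By \eqref{eq:V}, the $v_i$ lie in $\V\subset\HH$. We change the way they are attached. For each $i<r$, take a new spare block of $\max(v_i,v_{i+1})$, and join the two endpoints of one of its paths to $v_i$ and $v_{i+1}$ respectively. No vertex needs more than two spares. Join each of $v_1$ and $v_r$ also to an endpoint in one of its own blocks. Every element of $\HH$ is still joined to two endpoints and there is no cycle. By \eqref{eq:crown} the partition is optimal, and one of its paths contains all the $v_i$.

(ii) Deleting $\HH$ from the given partition leaves at most $F'+s$ paths. So the induced partition is optimal on all but at most $s$ components of $G_N-\HH$. If $\sigma(w)\leq\eta$ and $6\leq N/w<7$, then $P^-(w)>\eta^{-3}$, and the proper divisors of $w$ lie in $\V$ by \eqref{eq:V}. Thus $\{w,2w,\dots,6w\}$ is a component of $G_N-\HH$. If it is partitioned optimally, then by \eqref{eq:six} the two neighbours of $6w$ are $2w$ and $3w$.
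\end{proof}

\subsubsection*{Joining paths}

\begin{Le}\label{le:tree}
Let $z\geq1$ and let $\Z\subset\A(x)$ be a non-empty set of $z$-rough integers. Then $\Z$ is contained in a connected subgraph of $G_x$ with degrees at most $5$, whose vertices have the form $d$, $dp$ or $dpp'$, where $d$ divides some $n\in\Z$ and $p,p'$ are primes in $(z,P^+(n)]$.
\end{Le}

\begin{proof}
Let $n>1$ be a $z$-rough element of $\A(x)$, and write $n=mp$ with $p=P^-(n)$. If $p$ is the least prime above $z$, put $n^*=m$ and draw the edge $n-n^*$. Otherwise let $q$ be the prime preceding $p$, put $n^*=mq$, and draw $n-nq-n^*$; here $nq\leq S(n)\leq x$. In both cases $n^*<n$ is a $z$-rough element of $\A(x)$. Starting from each element of $\Z$, iterate until $1$ is reached.

The resulting graph is connected and its vertices have the stated form. An integer plays the role of $n$ at most once, that of $n^*$ at most twice, and that of $nq$ at most once, since $q=P^-(nq)$. Its degree is at most $1+2+2$.
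\end{proof}

\begin{Le}\label{le:euler}
Let $\F$ be a non-empty forest, and $H$ a finite connected subgraph of the divisor graph, with degrees at most $7$, containing the endpoints of $\F$. Let $\LL$ be a set of $J$ primes dividing no vertex of $\F$ or $H$. Then there is a path containing all vertices of $\F$, whose other vertices have the form $\ell v$ or $\ell\ell'v$ with $\ell,\ell'\in\LL$ and $v\in H$.
\end{Le}

\begin{proof}
Take a spanning tree of $H$. For each path of $\F$, add a \emph{special} edge between its endpoints, a loop in the case of a singleton. Working from the leaves to a root, double some edges of the tree so that all degrees become even. The degrees are then at most $16$. Let $v_0,v_1,\dots,v_r=v_0$ be an Euler circuit. No vertex occurs more than $9$ times in this list, and a ball of radius $2$ in $H$ has at most $50$ vertices. So we can greedily choose $\ell_i\in\LL$ such that $\ell_i\neq\ell_j$ whenever $i\neq j$ and $v_i,v_j$ are at distance at most $2$ in $H$.

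Replace $v_i$ by $\ell_iv_i$. Between $\ell_iv_i$ and $\ell_{i+1}v_{i+1}$, insert the corresponding path of $\F$ if the edge is special, and the integer $\ell_i\ell_{i+1}\max(v_i,v_{i+1})$ otherwise. Consecutive terms are adjacent. The three kinds of terms have respectively one, zero and two prime factors in $\LL$, and by the choice of the $\ell_i$ no term is repeated.
\end{proof}

In the next three lemmas $x$ is large. We put
\[
\Lambda=(\log x)^{40},\qquad W=\Lambda^3,\qquad y=\sqrt{x/W},\qquad x^+=x+\frac{x}{\log^{12}x},
\]
and let $\LL$ be the set of the first $J$ primes above $\Lambda$. Let $\phi$ be the completely multiplicative map which fixes the primes $\leq\Lambda$ and moves every other prime $J$ places up in the sequence of primes. It is injective, it preserves divisibility, and none of its values is divisible by an element of $\LL$. By Ingham's theorem $\phi(p)/p=1+O(\Lambda^{-1/3})$. Hence
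\begin{equation}\label{eq:phi}
\begin{aligned}
n\leq\phi(n)&\leq nx^+/x&&(n\leq x),\\
\ell\ell'\phi(n)&\leq x&&(n\leq x/W,\ \ell,\ell'\in\LL).
\end{aligned}
\end{equation}

\begin{Le}\label{le:trim}
Let either $I=(x^{0.3},x^{0.4}]$ and $K=x^{1/4}$, or $I=(x^{0.55},x^{0.65}]$ and $K=x^{0.51}$. Let $\F$ be a forest in $G_x$ with $k(\F)\leq K$, and $U$ a set of at most $K$ integers. By shortening or discarding paths, with a total loss of $O(x/\log^{20}x)$ vertices, one can obtain a forest without singletons whose endpoints $n$ are at most $x/W$ and have pairwise distinct divisors $d(n)\in I\setminus U$.
\end{Le}

\begin{proof}
We first show that only $O(x^{0.99})$ vertices of $\F$ have no divisor in $I$. If $n>x^{0.95}$ is such a vertex, two consecutive divisors of $n$ have ratio $>x^{0.1}$. So $n$ has a divisor $b>1$ with $bP^-(b)>x^{1.05}$, and in particular $x/b<x^{0.475}$. If the path of $n$ consists of multiples of $b$, its length is less than $x^{0.475}$, and such paths have at most $Kx^{0.475}$ vertices in all. Otherwise, by \eqref{eq:R2}, we reach from $n$ a vertex $h\leq x/P^-(b)$ in at most $x/b<x^{0.95}/h$ steps along the path. This accounts for at most $\sum_{h\leq x}2x^{0.95}/h$ vertices.

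Now treat the ends of the paths one at a time. Delete vertices until the endpoint $n$ is at most $x/W$ and has a divisor $d(n)\in I\setminus U$, then add $d(n)$ to $U$. Discard any path that is reduced to one vertex. At all times $|U|\leq3K$. With at most $K$ exceptions, a deleted vertex $\leq x/W$ either has no divisor in $I$, or is one of the at most $3x^{0.96}$ multiples of an element of $U\cap I$. So $O(x^{0.99})$ vertices $\leq x/W$ are deleted.

The other deleted vertices thus form $O(x^{0.99})$ paths in $(x/W,x]$. On each of them $m_W$ is constant by \eqref{eq:R1}, so each has at most $x^{0.005}$ vertices with $a_W(n)\leq x^{0.005}$. Finally, by Rankin's method, the number of $n\leq x$ with $a_W(n)>x^{0.005}$ is at most
\[
x^{1-0.005/\log W}\prod_{p\leq W}\big(1-p^{-1+1/\log W}\big)^{-1}\ll x^{1-0.005/\log W}\log W\ll\frac{x}{\log^{20}x}.\qedhere
\]
\end{proof}

\begin{Le}\label{le:join}
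Let $\F$ be a forest in $G_x$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $k(\F)\leq x^{1/8}$. Let $E$ be a set of at most $x^{1/8}$ integers $\leq2x$, and let $e,e'\leq x^{1/4}$ be distinct elements of $E$. There is a path of $G_{x^+}$ from $e$ to $e'$, of length at least $|\F|-O(x/\log^{20}x)$, whose other vertices are $x^{0.95}$-smooth and lie outside $E$.
\item Suppose that $k(\F)\leq x^{0.51}$ and that the vertices of $\F$ are $y$-smooth and exceed $\sqrt x$. There is a path of $G_{x^+}$, of length at least $|\F|-O(x/\log^{20}x)$, each of whose vertices either exceeds $\sqrt x$ or is divisible by an element of $\LL$. Its vertices have no prime factor beyond the $J$-th prime above $y$.
\end{enumerate}
\end{Le}

\begin{proof}
(i) Delete the vertices $n$ with $n\leq x^{0.1}$ or $\phi(n)\in E$. There remain $O(x^{1/8})$ paths. By \eqref{eq:R1}, those which are not entirely $x^{0.9}$-smooth have length at most $x^{0.1}$, and we discard them. Apply the first case of Lemma~\ref{le:trim}, with $U$ the set of $d$ such that $\phi(d)$ divides an element of $E$. This is allowed since $|U|\leq x^{1/8+o(1)}$.

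Fix $\ell\in\LL$. Apply $\phi$ to the resulting forest, and extend it at each endpoint by
\[
\phi(n)-\ell^2\phi(n)-\ell\phi(d(n)).
\]
The new vertices are distinct, are at most $x$ by \eqref{eq:phi}, and lie outside $E$ because they are multiples of $\phi(d(n))$. Together with the singletons $e$ and $e'$, we now have $O(x^{1/8})$ disjoint paths with endpoints $\leq x^{0.41}$. Put them in a row, with $e$ first and $e'$ last. Join consecutive endpoints $g,g'$ through an integer $gg'\ell^3j\leq x$, where $j\leq x^{1/6}$ is chosen so that this integer is not in $E$ and was not used for an earlier junction. It does not lie on the extended paths, whose vertices are not divisible by $\ell^3$.

(ii) Apply the second case of Lemma~\ref{le:trim}, with $U=\emptyset$. If nothing is left, any singleton from $\LL$ will do. Otherwise each $d=d(n)$ satisfies $S(d)\leq\max(y^2,d^{3/2})\leq x/W$. Apply Lemma~\ref{le:tree} to the set of the $d(n)$, with $z=1$ and with $x/W$ in place of $x$. Add the edges $\{n,d(n)\}$ for $n\neq d(n)$. We get a connected graph $H$ with degrees at most $7$, which contains the endpoints, and whose vertices are $y$-smooth and at most $x/W$. It remains to apply Lemma~\ref{le:euler} to the images under $\phi$ of $H$ and of the shortened forest, and to use \eqref{eq:phi}.
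\end{proof}

\begin{Le}\label{le:reroute}
Let $\F$ be a forest in $G_x$ with $k(\F)\leq x^{1/200}$, having a path of length at least $\sqrt x$. There is a forest $\F'$ in $G_x$ whose paths have the same pairs of endpoints as those of $\F$, whose vertices belong to $\F$ or are $x^{0.95}$-smooth, and such that
\[
|\F'|\geq f\left(x-\frac{x}{\log^{10}x}\right)-O\left(\frac{x}{\log^{20}x}\right).
\]
\end{Le}

\begin{proof}
Put $k=k(\F)$, $R=(5k)^{10}$ and $Y=x^{1/10}$, and call an integer \emph{small} if it is at most $Y^2$. Starting from each end of each path, read vertices until a small one has been read, or $R$ have been read, or the path is exhausted. The vertices read form a \emph{tail}. If the two tails of a path meet, keep this path intact. Otherwise \emph{open} it, by keeping only its two tails. The given long path is opened. We have kept at most $2kR\ll x^{0.055}$ vertices, of which at most $2k$ are small.

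We now make every tail of an opened path end at a small vertex. We use at most two new vertices per tail, only one of them small. Thus $O(x^{0.055})$ vertices are in use at any time, and at most $4k$ of them are small. A tail that needs treatment has $R$ vertices, none small.

If it has a vertex $n\leq x/Y$, cut it at $n$ and continue with $n-nq-q$, where $q\leq Y$ is a prime such that $q$ and $nq$ are unused. If not, $m_Y$ is constant on the tail by \eqref{eq:R1}, so $a_Y$ takes $R$ values on it. Every $Y$-smooth integer $\leq x$ is a product of ten small integers, as one sees by splitting off factors in $(Y,Y^2]$ for as long as possible. Hence at least $R^{1/10}=5k$ small integers divide some vertex of the tail. Take an unused one, cut the tail at a multiple of it, and append it.

Each opened path now has two small loose ends $e,e'$. Except for the long path, join them through an unused integer $ee'j$ with $2\leq j\leq Y$. For the long path, join them by Lemma~\ref{le:join}(i). We apply it with $x'=x-x/\log^{10}x$ in place of $x$, to a longest path of $G_{x'}$, with $E$ the set of vertices in use. Note that $(x')^+\leq x$.
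\end{proof}

\subsubsection*{The vertices of a long path}

\begin{Le}\label{le:tight}
Let $\C$ be a path of $G_N$ of length $>\sqrt N$, and let $Y\geq1$. If $t$ exceeds an absolute constant, then
\begin{equation}\label{eq:tight}
\#\{n\in\C: n\leq N/Y,\ n\notin\A(Nt)\}\ll t^{-1/7}\,\frac{N\log2Y}{Y\log N}.
\end{equation}
Consequently
\begin{equation}\label{eq:C}
C(Y):=\#\{n\in\C:n\leq N/Y\}\ll\frac{N\log2Y}{Y\log N}.
\end{equation}
The implied constants are absolute.
\end{Le}

\begin{proof}
Call an integer $b\in(1,N]$ \emph{wild} if $bP^-(b)>N\sqrt t\,(\log2P^-(b))^3$. Call $n\leq N$ \emph{tame} if it has no wild divisor.

We first count the tame $n\leq N/Y$ outside $\A(Nt)$. For some $\tau=2^it$ with $i\geq0$ we have $x/2<S(n)\leq x$, where $x=2N\tau$. Write $S(n)=bp$, with $b\mid n$ and $p=P^-(b)$. Put $a=n/b$ and $m=b/p$. The maximality of $bp$ gives $a\in\A(p)$. Also
\[
a<\frac{p}{\tau Y},\qquad m\in\A(x),\qquad m\leq \frac{x}{p^2},\qquad P^-(m)\geq p,
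\]
and tameness gives $\log2p>\tau^{1/6}$. By \eqref{eq:D}, applied to both $a$ and $m$, the number of these $n$ for a given $\tau$ is
\[
\ll\sum_{\substack{p\leq\sqrt x\\ \log2p>\tau^{1/6}}}\frac{p\log2\tau Y}{\tau Y\log p}\left(1+\frac{x}{p^2\log x}\right)\ll\frac{N\log2\tau Y}{\tau^{1/6}\,Y\log N}.
\]
Here we used that $\log x\gg\tau^{1/6}$ if the sum is not empty. Summing over $\tau$ gives the bound in \eqref{eq:tight} for the tame integers.

Let $\mathcal B$ be the set of wild integers that have no wild proper divisor and divide some vertex of $\C$. Put $\Sigma=\sum_{b\in\mathcal B}N/b$. At most $\Sigma/Y$ vertices $n\leq N/Y$ of $\C$ are not tame. With \eqref{eq:D} and the first part, this gives
\[
C(Y)\ll\frac{\Sigma}{Y}+\frac{N\log2tY}{Y\log N}.
\]
Distinct $b,b'\in\mathcal B$ do not divide each other, so
\[
\lcm(b,b')\geq\max\big(bP^-(b'),\,b'P^-(b)\big)>N,
\]
and they have no common multiple in $G_N$. Since $N/b<\sqrt N$, the path $\C$ does not consist of multiples of $b$. By \eqref{eq:R2}, it has an edge from a multiple of $b$ down to an integer $\leq N/P^-(b)$. Hence at most $2C(2^j)$ elements of $\mathcal B$ satisfy $2^j\leq P^-(b)<2^{j+1}$, and for these $N/b\ll2^jj^{-3}t^{-1/2}$. Thus
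\[
\Sigma\ll t^{-1/2}\sum_{j\geq1}\frac1{j^3}\left(\Sigma+\frac{N(j+\log t)}{\log N}\right).
\]
For $t$ large this yields $\Sigma\ll t^{-1/2}(\log t)N/\log N$, which proves \eqref{eq:tight}. Fixing $t$ and using \eqref{eq:D} gives \eqref{eq:C}.
\end{proof}

The next lemma says that few elements of $\A(Nt)$ satisfy a stronger density condition on a long range of primes. Much more precise counts for conditions of this kind are given in \cite{SW}; a short argument is enough for our purpose.

\begin{Le}\label{le:rec}
Let $t\geq1$, $\varepsilon>0$ and $z_0\geq2$. There is $z_1$ such that, for $N$ large enough, all but at most $\varepsilon N/\log N$ elements $n$ of $\A(Nt)\cap(N/t,N]$ satisfy
\[
N/m_p(n)\leq p^{1.001}\quad\text{for some prime }p\in[z_0,z_1].
\]
\end{Le}

\begin{proof}
We may assume that $z_0$ is a large prime. Put $\theta=10^{-4}$. Let $\nu_q$ be independent random variables, equal to $j\geq0$ with probability $(1-1/q)q^{-j}$, and set
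\[
\alpha_p=\prod_{q\leq p}q^{\nu_q},\qquad M_p=\log\alpha_p-(1+\theta)\sum_{q\leq p}\frac{\log q}{q-1}.
\]
For $p\geq z_0$, let $\Omega_p$ be the event that $\alpha_q\geq q^{1+4\theta}$ for all primes $q\in[z_0,p]$. By Mertens' estimate, on $\Omega_p$ we have
\begin{equation}\label{eq:M}
M_p\geq\frac{2\theta}{1+4\theta}\log\alpha_p\geq2\theta\log p.
\end{equation}

Fix $\beta\in(1,2)$ with $(1+1/\theta)^{\beta-1}<1+\theta$. Let $q$ be the prime following $p$, and condition on values of the variables up to $\nu_p$ for which $\Omega_p$ holds. Then $M_q=M_p(1+\xi)$, where
\[
\xi=h\Big(\nu_q-\frac{1+\theta}{q-1}\Big)>-1,\qquad 0<h=\frac{\log q}{M_p}\leq\frac1\theta.
\]
By convexity, $(1+\xi)^\beta\leq1+\beta\xi(1+\xi)^{\beta-1}$. Separating the cases $\nu_q=0$, $\nu_q=1$ and $\nu_q\geq2$, we find
\[
\E\big[\xi(1+\xi)^{\beta-1}\big]\leq\frac hq\Big(-(1+\theta)+(1+1/\theta)^{\beta-1}+O(1/q)\Big)\leq0.
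\]
Therefore $\E[M_p^\beta\one_{\Omega_p}]$ is non-increasing in $p\geq z_0$, and it is finite for $p=z_0$. By \eqref{eq:M},
\[
\E[\one_{\Omega_p}\log\alpha_p]\ll_{z_0}(\log p)^{1-\beta},
\]
which tends to $0$ as $p\to\infty$.

Let $z_1>z_0$ be prime and let $n$ be an exception to the statement. For every prime $p\in[z_0,z_1]$ we have $a_p(n)>p^{1.001}/t\geq p^{1+4\theta}$. So $a=a_{z_1}(n)$ is a value taken by $\alpha_{z_1}$ on $\Omega_{z_1}$, and it is taken with probability $\asymp1/(a\log z_1)$. Also $a\geq z_1\geq t$. The cofactor $m_{z_1}(n)$ lies in $\A(Nt)$ and is at most $N/a$. By \eqref{eq:D}, the number of exceptions with $m_{z_1}(n)>1$ is
\[
\ll\sum_a\frac{N\log a}{a\log N\,\log z_1}\ll\frac{N}{\log N}\,\E[\one_{\Omega_{z_1}}\log\alpha_{z_1}].
\]
This is at most $\varepsilon N/(2\log N)$ if $z_1$ is large. The other exceptions are $z_1$-smooth, and their number is at most a power of $\log N$.
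\end{proof}

\section{Proof of the Proposition}

Let $\F$ be the given forest. We keep the notations $W$, $y$, $\LL$ introduced before Lemma~\ref{le:trim}, and put
\[
T=\sqrt{\frac{2x}{\log x}},\qquad x_1=x+\frac{x}{\log^{11}x},\qquad x_2=x+\frac{x}{\log^{10}x}.
\]
Let $p_1<p_2<\cdots$ be the primes above $y$. Since $\log T\sim\frac12\log x=x/T^2$ and $\pi(y)=o(T)$, the prime number theorem gives
\begin{equation}\label{eq:pi}
\pi(x/T)\sim T,\qquad p_i\leq\big(i+o(T)\big)\frac{x}{T^2}\quad\text{uniformly for }i\leq2T.
\end{equation}

\subsubsection*{The primes met by $\F$}

There is a constant $\gamma\in(0,1/4)$ such that at least $4\gamma T$ integers $u\in(T/7,T/6]$ satisfy $\sigma(u)\leq\eta/3$. Indeed, for a large fixed $z$, this interval contains $\gg T/\log z$ integers that are $z$-rough, whereas $\sum_{u\leq T}\sigma(m_z(u))\ll Tz^{-1/3}$.

Consider the primes $p\geq x/T$. They exceed $\sqrt x$, so their sets of multiples in $G_x$ are disjoint. Let $D$ be the set of integers $h$ which, for some such $p$, are neighbours in $\F$ of a multiple of $p$ without being divisible by $p$. By \eqref{eq:R2}, $D\subset[1,T]$.

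For $u$ as above, $6u\notin D$. For if $6u$ were a neighbour of $pn$, we would have $6u\mid n$ and $n\leq x/p\leq T<7u$. Then $n=6u$, and the edge would be $x$-forbidden. Hence $|D|\leq(1-4\gamma)T$.

After deleting $D$, any path that contains a multiple of a prime $p\geq x/T$ consists of multiples of $p$. So at most $k(\F)+|D|$ of these primes divide a vertex of $\F$. By \eqref{eq:pi}, the total number of primes dividing a vertex of $\F$ is at most
\[
r=\lfloor(2-3\gamma)T\rfloor.
\]

\subsubsection*{An upper bound for $|\F|$}

Delete from $\F$ the integers $\leq x/y=\sqrt{xW}$. There remain $O(x/y)$ paths, and $m_y$ is constant on each by \eqref{eq:R1}. Let $\F_1$ consist of the $y$-smooth paths. For $p>y$, let $p\F_p$ consist of the paths on which $P^+=p$.

The primes $p>x^{0.6}$ account for $O(x^{0.4}x/y)$ vertices. The primes with $k(\F_p)>x^{0.01}$ account for $O(x^{-0.01}(x/y)^2)$ vertices. For any other $p$, Lemma~\ref{le:join}(i) applies with $x/p$ in place of $x$ and $E=\{1,2\}$. It gives
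\[
|\F_p|\leq f(x_1/p)+O\left(\frac{x}{p\log^{20}x}\right).
\]
At most $r$ of the $\F_p$ are non-empty, $f$ is non-decreasing, and $\sum_{y<p\leq x}1/p\ll1$. Hence
\begin{equation}\label{eq:up}
|\F|\leq|\F_1|+\sum_{i\leq r}f(x_1/p_i)+O\left(\frac{x}{\log^{20}x}\right).
\end{equation}

\subsubsection*{A longer path}

Put $R=\lfloor(2-\gamma)T\rfloor$. Let $d_0<d_1<\cdots$ be the $y$-smooth integers $d$ with $P^-(d)\leq\log x<d$ that have no prime factor in $\LL$. These conditions exclude only $o(T)$ integers up to $3T$, so $d_j\leq j+o(T)$ uniformly for $j\leq2T$. By \eqref{eq:pi}, for $1\leq i\leq R$,
\[
p_id_{R-i+1}\leq\big(i(R-i)+o(T^2)\big)\frac{x}{T^2}\leq\big((1-\gamma/2)^2+o(1)\big)x\leq x.
\]

For each such $i$ we have $T/3\leq x_1/p_i\leq2\sqrt{xW}$. Apply Lemma~\ref{le:join}(i), with $x_1/p_i$ in place of $x$, to a longest path of $G_{x_1/p_i}$. Take $e=1$, $e'=P^-(d_{R-i})$ and $E=\{e,e',d_{R-i},d_{R-i+1}\}$. Adding a vertex at each end, we obtain a path
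\[
\D_i:\quad d_{R-i+1}-1-\cdots-P^-(d_{R-i})-d_{R-i}
\]
of $y$-smooth integers $\leq x_2/p_i$. Its length is at least $f(x_1/p_i)-O(x/(p_i\log^{20}x))$. The paths $p_i\D_i$ are disjoint and contain no $y$-smooth integer. So
\[
p_{J+1}\D_{J+1}-d_{R-J-1}-p_{J+2}\D_{J+2}-\cdots-d_1-p_R\D_R
\]
is a path of $G_{x_2}$.

Lemma~\ref{le:join}(ii), applied to $\F_1$, gives a second path of $G_{x_2}$. Its vertices are $p_J$-smooth. It contains no $d_j$ with $j\leq R$, because these are less than $\sqrt x$ and have no prime factor in $\LL$. The two paths are therefore disjoint. Neither contains $1$, so we can join them through $1$. The omitted indices $i\leq J$ would contribute only $O(x/y)$, and we get
\[
f(x_2)\geq|\F_1|+\sum_{i\leq R}f(x_1/p_i)-O\left(\frac{x}{\log^{20}x}\right).
\]
Comparing with \eqref{eq:up} and using \eqref{eq:f},
\[
f(x_2)-|\F|\geq(R-r)f(T/3)-O\left(\frac{x}{\log^{20}x}\right)\gg\frac{x}{\log^2x}.
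\]
\qed

\section{Proof of the Theorem}

\subsubsection*{The lower bound}

Let $z$ be a large constant and $x=\eta^3N/(6z^2)$. By \eqref{eq:D}, the proportion of elements of $\A(x)$ divisible by $p^\nu$ is $O(p^{-\nu}\log p^\nu)$. So, over $n\in\A(x)$, the mean of $\sigma(m_z(n))$ is $O(z^{-1/4})$ and the mean of $\log a_z(n)$ is $O_z(1)$. For $z$ large enough, at least half of these $n$ thus satisfy $\sigma(m_z(n))\leq\eta/2$ and $a_z(n)\ll_z1$. It follows that the set $\Z$ of $z$-rough $m\in\A(x)$ with $\sigma(m)\leq\eta/2$ has $\gg_z N/\log N$ elements.

Let $H$ be the graph given by Lemma~\ref{le:tree} for $\Z$. Apply Lemma~\ref{le:euler} to $H$ and the forest of singletons of $\Z$, with $J$ primes taken from $(z/2,z]$. We get a path containing $\Z$ whose vertices satisfy
\[
v\leq z^2x=\eta^3N/6,\qquad \sigma(v)\leq\eta/2+O(z^{-1/3})\leq\eta.
\]
By Lemma~\ref{le:crown}(i), $L(N)\geq|\Z|\gg N/\log N$.

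\subsubsection*{The upper bound: choice of a scale}

It remains to prove the last assertion of the Theorem, whose case $s=0$ is the upper bound in \eqref{eq:main}. Let $\C$ be a path of a partition of $G_N$ into $F(N)+s$ paths. Fix $c_0>0$ with $f(N)\geq2c_0N/\log N$. We may assume that $|\C|>c_0N/\log N$.

We choose large constants $t$, $z_0$, $z_1$ in this order, independently of $\C$ and $s$, and then take $N$ large. By Lemma~\ref{le:tight}, we can fix $t$ so that at most $c_0N/(4\log N)$ vertices of $\C$ lie outside $\A(Nt)\cap(N/t,N]$. From now on implied constants may depend on $t$, but not on $z_0$ or $z_1$. Let $z_1$ be given by Lemma~\ref{le:rec} with $\varepsilon=c_0/4$.

At least $c_0N/(2\log N)$ vertices of $\C$ then lie in $\A(Nt)$ and satisfy $N/m_p(n)\leq p^{1.001}$ for some prime $p\in[z_0,z_1]$. If $z$ is the power of $2$ with $z\leq p<2z$, then $N/m_z(n)\leq z^{1.002}$. The sum of $1/\log^2z$ over the powers of $2$ above $z_0/2$ is less than $c_0/2$ when $z_0$ is large. Hence there is $z\in[z_0/2,z_1]$ such that
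\begin{equation}\label{eq:many}
\#\{n\in\C:m_z(n)\in\M\}\geq\frac{N}{\log^2z\,\log N},
\end{equation}
where $\M$ is the set of $z$-rough $m\in\A(Nt)$ with $1\leq X_m:=N/m\leq z^{1.002}$. Each $m\in\M$ exceeds $1$, so
\begin{equation}\label{eq:X}
z<P^-(m)\leq tX_m.
\end{equation}

For $m\in\M$, the maximal subpaths of $\C$ on which $m_z=m$ form a forest $m\F_m$, where $\F_m$ is a forest of $z$-smooth integers $\leq X_m$. By \eqref{eq:R1} and \eqref{eq:C},
\begin{equation}\label{eq:k}
\sum_{m\in\M}k(\F_m)\leq1+2C(z)\ll\frac{N\log z}{z\log N}.
\end{equation}

\subsubsection*{The upper bound: exceptional values of $m$}

We discard four classes of elements of $\M$. We show that the sum of $|\F_m|$ over each class is $O(N/(\log^4z\,\log N))$. Recall that $|\F_m|\leq X_m\leq z^{1.002}$.

(a) Those with $k(\F_m)>z^{0.004}$. By \eqref{eq:k}, they contribute $\ll z^{-0.002}(\log z)N/\log N$.

(b) Those for which all paths of $\F_m$ have length less than $z^{0.9}$. By \eqref{eq:k}, they contribute $\ll z^{-0.1}(\log z)N/\log N$.

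(c) Those with $\sigma(m)>\eta/3$. If $p^\nu\mid m$, then $m/p^\nu$ lies in $\A(Nt)$ and is at least $N/(z^2p^\nu)$. By \eqref{eq:H}, the contribution is
\[
\ll N\sum_{m\in\M}\frac{\sigma(m)}{m}\ll\frac{N}{\log N}\sum_{p>z}\sum_{\nu\geq1}\frac{\sigma(p)\log^2(p^\nu)}{p^\nu}\ll\frac{N}{z^{1/4}\log N}.
\]

(d) Those for which $X=X_m$ satisfies
\begin{equation}\label{eq:jump}
f\left(X+\frac{X}{\log^{10}X}\right)-f\left(X-\frac{X}{\log^{10}X}\right)>\frac{X}{\log^3X}.
\end{equation}
Put $\delta=\log^{-10}z$. For $z/t\leq Z\leq z^2$, cut $[Z,2Z]$ into intervals of length $\delta Z$. If one of them contains a solution of \eqref{eq:jump}, then $f$ increases by $\gg Z/\log^3z$ within distance $O(\delta Z)$ of it. Since $f$ is non-decreasing and $f(3Z)\leq3Z$, this happens for only $O(\log^3z)$ intervals. By \eqref{eq:X}, the $X_m$ in question thus lie in $O(\log^4z)$ intervals of the form $[X,X(1+\delta)]$.

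Fix one such interval and write $m=m'p$ with $p=P^-(m)$. By \eqref{eq:X}, $m'\in\A(Nt)$ and $m'\geq N/(tz^4)$. Given $m'$, the prime $p$ exceeds $z$ and lies in an interval $[Q,Q(1+\delta)]$, so $\sum1/p\leq\delta+1/z\ll\delta$. By \eqref{eq:H}, the corresponding sum of $X_m=N/(m'p)$ is $\ll\delta(\log^2z)N/\log N$. Summing over the intervals gives the required bound.

If $z_0$ is large enough, the remaining $m$ therefore account for at least half of the lower bound in \eqref{eq:many}. Their number is at least $z_1^{-3}N/\log N$.

\subsubsection*{The upper bound: lengthening the path}

Suppose that, for a remaining $m$, the forest $\F_m$ has an $X_m$-forbidden edge $\{6u,6up\}$. Put $w=mup$. Then $6\leq N/w<7$, and $\sigma(w)\leq2\eta/3+\sigma(p)\leq\eta$ because $p>\sqrt{z/t}$. The neighbour $6mu$ of $6w$ in $\C$ is not divisible by $w$, since $p>6$. As $w$ determines $m=m_z(6w)$, Lemma~\ref{le:crown}(ii) shows that this occurs for at most $s$ values of $m$. We discard them too.

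Let $m$ be one of the values left, and put $X=X_m\geq z/t$. By (a) and (b), $k(\F_m)\leq X^{1/200}$ and $\F_m$ has a path of length at least $\sqrt X$. So both the Proposition and Lemma~\ref{le:reroute} apply to $\F_m$. Since \eqref{eq:jump} fails, the forest $\F'_m$ given by that lemma satisfies
\[
|\F'_m|-|\F_m|\geq c_1\frac{X}{\log^2X}-O\left(\frac{X}{\log^3X}\right)\geq1.
\]
Its vertices are $z$-smooth, because $X^{0.95}\leq z$. Thus $m_z=m$ on all of $m\F'_m$.

For all these $m$ simultaneously, replace each path of $m\F_m$ in $\C$ by the path of $m\F'_m$ with the same endpoints. Different $m$ involve disjoint sets of integers, so the result is a path of $G_N$. Hence
\[
f(N)\geq|\C|+z_1^{-3}\frac{N}{\log N}-s,
\]
which completes the proof.
\qed

\end{document}
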